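\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\DeclareMathOperator{\dist}{dist}

\title{A short proof of Malykhin's theorem\\ on the widths of $W_1^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
    We give a short proof of the relation
    $d_n(W^1_1,L_q)\asymp n^{-1/2}\log n$, $2<q<\infty$. For the lower bound we
    test step functions against a Dirichlet-type kernel from which its
    orthogonal projection onto the approximating subspace has been subtracted.
    Only the inequalities of Bessel and H\"older and the usual pointwise bound
    for the kernel are needed.
\end{abstract}

\paragraph{Introduction.}
For a subset $K$ of a real normed space $X$, the quantity
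$$
d_n(K,X) := \inf_{\dim Q\le n}\;\sup_{f\in K}\;\dist_X(f,Q),
$$
where $Q$ runs over linear subspaces of $X$, is called the Kolmogorov
$n$-width~\cite{Kol36}. We take $X=L_q[0,1]$ and $K=W_1^1$, the set of absolutely
continuous functions on $[0,1]$ with $\|f'\|_1\le 1$. Throughout, $\|\cdot\|_r$
is the norm of $L_r[0,1]$ and $\langle f,g\rangle=\int_0^1fg$. The constants
implied by $\lesssim$ and $\asymp$ depend only on $q$.

After Kashin's work~\cite{Kas77} (see also~\cite[Chs.~13,~14]{LGM}), the class
$W_1^1$ in $L_q$, $2<q<\infty$, remained the last univariate Sobolev class of
integer smoothness whose widths had unknown order. Kulanin~\cite{Kul83} bounded
them by $n^{-1/2}\log n$ from above and by $n^{-1/2}\log^{1/2-\varepsilon}n$ from
below. Kashin, Malykhin and Ryutin~\cite{KMR18} raised the exponent in the lower
bound to $1/2$. For subspaces spanned by harmonics, the order $n^{-1/2}\log n$
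was found by Belinsky~\cite{Bel84}. The general problem was solved by
Malykhin~\cite{Mal25}, and the purpose of this note is to simplify the proof of
his result.

\begin{theorem}
    Let $2<q<\infty$. There are $c_1(q),c_2(q)>0$ such that
    $$
    c_1(q)n^{-1/2}\log n \le d_n(W_1^1,L_q[0,1]) \le c_2(q)n^{-1/2}\log n,
    \qquad n\ge 2.
    $$
\end{theorem}

From~\cite{Mal25} we keep the use of duality averaged over the position of a
step, and the fact that an $n$-dimensional projection of an isotropic vector has
mean square norm at most $n$; there this approach is traced to
Gluskin~\cite{Gls81}. The difference is that our test function is trigonometric
and is \emph{orthogonal to the approximating subspace}. The approximants then
drop out of the pairing. We need no Haar expansion, Marcinkiewicz--Paley theorem,
weighted sequence space or specially built orthogonal system, and no alternative
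between the $L_2$ and $L_q$ errors.

Two other ingredients are classical. Estimate~\eqref{below} follows Ismagilov's
argument for widths in Hilbert space~\cite{Ism68}. For a subspace spanned by
sines, our test function is a Dirichlet-type kernel with some harmonics deleted.
This is a familiar device in $n$-term trigonometric approximation which, as far
as we know, goes back to Belinsky.

Let $\chi_t$ be the indicator function of the segment $[t,1]$.

\begin{lemma}
    Let $2<q<\infty$ and let $Q$ be a subspace of $L_q[0,1]$ with
    $\dim Q\le n$, $n\ge1$. If $\dist_{L_q}(\chi_t,Q)\le d$ for all $t\in(0,1)$,
    then for every integer $N>n$
    $$
    \sum_{k=n+1}^N\frac1{\pi k} \le d\,\bigl(2qN^{1/q}+\sqrt n\bigr).
    $$
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem]
Let $\dim Q\le n$ and $d:=\sup_{f\in W_1^1}\dist_{L_q}(f,Q)$. Each $\chi_t$ is an
$L_q$-limit of continuous piecewise linear functions increasing from $0$ to $1$,
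and these lie in $W_1^1$. So Lemma applies. For $N:=\lfloor(n+1)^{q/2}\rfloor$ we
have
$$
\sum_{k=n+1}^N\frac1k\ge\log\frac{N+1}{n+1}\ge\Bigl(\frac q2-1\Bigr)\log(n+1),
\qquad N^{1/q}\le\sqrt{n+1}.
$$
Since $Q$ is arbitrary,
\[
d_n(W_1^1,L_q)\ge\frac{q-2}{2\pi(2q+1)}\cdot\frac{\log(n+1)}{\sqrt{n+1}}.
\qedhere
\]
\end{proof}

The upper bound is not new. To make the note self-contained, we prove it in the
last section.

\paragraph{Proof of Lemma.}
The systems $\varphi_k(x):=\sqrt2\sin\pi kx$ and $\psi_k(t):=\sqrt2\cos\pi kt$,
$k\ge1$, are each orthonormal on $[0,1]$. Let $P$ be the orthogonal projection of
$L_2$ onto $Q\subset L_q\subset L_2$, and let $\alpha_k:=\|P\varphi_k\|_2^2$. If
$\{v_j\}$ is an orthonormal basis of $Q$, Bessel's inequality gives
\begin{equation}
    \label{bessel}
    0\le\alpha_k\le1,\qquad
    \sum_k\alpha_k=\sum_j\sum_k\langle v_j,\varphi_k\rangle^2\le n.
\end{equation}
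Put
$$
D_t:=\sum_{k=1}^N\psi_k(t)\varphi_k,\qquad
I:=\int_0^1\langle\chi_t,\,D_t-PD_t\rangle\,dt.
$$
We estimate $I$ from both sides.

Since $\int_0^1\chi_t(x)\psi_k(t)\,dt=\int_0^x\psi_k(t)\,dt=\varphi_k(x)/(\pi k)$,
we have
\begin{equation}
    \label{below}
    I=\sum_{k=1}^N\frac{\langle\varphi_k,\varphi_k-P\varphi_k\rangle}{\pi k}
    =\sum_{k=1}^N\frac{1-\alpha_k}{\pi k}
    \ge\sum_{k=n+1}^N\frac1{\pi k}.
\end{equation}
The last step holds because, under the constraints~\eqref{bessel}, the sum
$\sum\alpha_k/k$ is largest when $\alpha_1=\dots=\alpha_n=1$ and the other
$\alpha_k$ vanish.

On the other hand, $D_t-PD_t$ is orthogonal to $Q$, so subtracting an element of
$Q$ from $\chi_t$ does not change the integrand in $I$. H\"older's inequality with
$p:=q/(q-1)\in(1,2)$ therefore gives
\begin{equation}
    \label{above}
    \langle\chi_t,D_t-PD_t\rangle\le d\,\|D_t-PD_t\|_p
    \le d\,\bigl(\|D_t\|_p+\|PD_t\|_2\bigr).
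\end{equation}
By the orthonormality of $\{\psi_k\}$ and~\eqref{bessel},
$$
\Bigl(\int_0^1\|PD_t\|_2\,dt\Bigr)^2\le\int_0^1\|PD_t\|_2^2\,dt
=\sum_{k=1}^N\alpha_k\le n.
$$

It remains to check that $\|D_t\|_p\le2qN^{1/q}$. For an odd $2$-periodic function
$F$, the function $\tau_tF(x):=F(x+t)+F(x-t)$ is also odd, so the triangle
inequality on $[-1,1]$ yields
\begin{equation}
    \label{shift}
    \|\tau_tF\|_r\le2\|F\|_r,\qquad 1\le r<\infty.
\end{equation}
We have $D_t=\tau_tS$ with $S(u):=\sum_{k=1}^N\sin\pi ku$. For $0<u\le1$, summing
the geometric progression gives $|S(u)|\le1/\sin(\pi u/2)\le1/u$. Also $|S|\le N$.
Hence
$$
\|S\|_p^p\le N^{p-1}+\int_{1/N}^\infty u^{-p}\,du=qN^{p-1},
\qquad \|D_t\|_p\le2\|S\|_p\le2qN^{1/q}.
$$
Integrating~\eqref{above} over $t$, we get $I\le d\,(2qN^{1/q}+\sqrt n)$. Together
with~\eqref{below}, this proves Lemma.\qed

\paragraph{Proof of the upper bound.}
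We choose harmonics at random. The method is standard and is due to Maurey
(see~\cite{Pis81}); for random harmonics in width estimates
see Makovoz~\cite{Mak84}. Consider the odd $2$-periodic function
$$
B(u):=\sum_{k=1}^\infty\frac{\sin\pi ku}{\pi k},
\qquad B(u)=\frac{1-u}2\quad\mbox{for }0<u<2.
$$
Checking the cases $x<t$ and $x>t$, we see that $\chi_t(x)=x+\tau_tB(x)$ for
almost all $x\in[0,1]$. Let $n\ge1$, take again $N:=\lfloor(n+1)^{q/2}\rfloor$, and
let $B_N$ be the $N$-th partial sum of the series. The Hausdorff--Young inequality
$\|\sum a_k\varphi_k\|_q\lesssim(\sum|a_k|^p)^{1/p}$ gives
$\|B-B_N\|_q\lesssim N^{-1/q}\lesssim n^{-1/2}$.

Put $H:=\sum_{k=1}^N1/(\pi k)\lesssim\log(n+1)$. Let $k_1,\dots,k_n$ be independent
random indices, each equal to $k\in\{1,\dots,N\}$ with probability $1/(\pi kH)$,
and let
$$
T(u):=\frac Hn\sum_{j=1}^n\sin\pi k_ju.
$$
For a fixed $u$ we have $T(u)-B_N(u)=(H/n)\sum_j\xi_j$, where the $\xi_j$ are
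independent, have mean zero, and satisfy $|\xi_j|\le2$. By the
Marcinkiewicz--Zygmund inequality,
$\mathsf E|\sum\xi_j|^q\lesssim\mathsf E(\sum\xi_j^2)^{q/2}\lesssim n^{q/2}$.
Integrating over $u$, we find indices for which
$\|T-B_N\|_q\lesssim Hn^{-1/2}$, and so
$$
\|B-T\|_q\lesssim n^{-1/2}\log(n+1).
$$

Let $Q$ be the span of $1$, $x$, $\sin\pi k_1x,\dots,\sin\pi k_nx$. The functions
$\eta_t(x):=x+\tau_tT(x)$ belong to $Q$, and
$\|\chi_t-\eta_t\|_q\le2\|B-T\|_q$ by~\eqref{shift}. Any $f\in W_1^1$ equals
$f(0)+\int_0^1f'(t)\chi_t\,dt$. By Minkowski's inequality, it is approximated by
$f(0)+\int_0^1f'(t)\eta_t\,dt\in Q$ with error at most $2\|B-T\|_q$. Thus
$d_{n+2}(W_1^1,L_q)\lesssim n^{-1/2}\log(n+1)$ for all $n\ge1$. Finally,
$d_2(W_1^1,L_q)\le1$, because $|f-f(0)|\le1$.\qed

\end{document}
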